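\documentclass[pre,aps,amssymb,amsmath]{revtex4}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Typical and generalized Lyapunov exponents of the multi-dimensional Anderson model via an exact mapping to directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The initial value problem for the $D$-dimensional Anderson model with infinite cross-section was solved by Kuzovkov and von Niessen for the second moment of the wave function. We treat the generalized Lyapunov exponents $\gamma(q)$ of real order $q$, including the typical exponent $\gamma(0)$, for bounded disorder of variance $\sigma^2$. If the potential is smaller than $|E|$ in modulus, the propagator is exactly the partition function of a directed polymer with positive weights, even inside the band. Let $2\cosh\kappa=2(D-1)+|E|$. For $E\neq0$ and $\sigma\to0$ we prove that $\gamma(q)-\kappa\sim(q^2-1)\sigma^4/(384\sinh^3\kappa)$ for all $q\geq0$, $q\neq1$, if $D=2$, and that $|\gamma(q)-\kappa|=\exp[-(16\pi\sinh\kappa+o(1))/\sigma^2]$ for $0\le q\le2$, $q\neq1$, if $D=3$. In both cases weak disorder lowers the largest Lyapunov exponent of a wide bar, although it raises the exponent of the second moment. For $D\geq4$ the exponents of order $0<q\le2$ all equal $\kappa$ up to the threshold found for the second moment.
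\end{abstract}

\maketitle

\section{Introduction}

\subsection{Localization and the growth of solutions}

A random potential can trap a quantum particle \cite{Anderson}. According to the scaling theory \cite{Abrahams} it always does so in dimensions $D\le2$, while for $D\geq3$ extended states survive weak disorder. Proofs of the corresponding spectral statements for a uniformly distributed potential have recently been announced \cite{OpenAI}. Much of the quantitative work treats the Schr\"odinger equation as a recursion along one lattice axis. The smallest positive Lyapunov exponent of this recursion gives the localization length of a bar. The largest one gives the growth of a generic solution, and it is this growth that we study.

For an infinite cross-section, exact information has come from the second moment. The equations for the correlators were solved for $D=2$ in Ref.~\cite{K02} and for all $D$ by Kuzovkov and von Niessen \cite{KN}. There the growth rate is a pole of a filter function $H(z)$. The pole is present at any disorder if $D=2,3$, and only above a threshold $\sigma_0(E)$ if $D\geq4$. This was read as a phase diagram of localization, on the grounds that other averages would add no information. The interpretation has been disputed \cite{Markos,Suslov}. Suslov obtained the whole spectrum of second-moment exponents and doubted that $\sigma_0$ has a physical meaning. Exponents of arbitrary real order are well studied for a single chain (see, e.g., Ref.~\cite{FLRT}). For an infinite cross-section we know of no calculation of them. Moment equations exist only for integer orders and do not reach the typical solution.

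Typical and average growth are routinely compared in the theory of directed polymers \cite{Comets}. For the standard lattice polymer, the weak-disorder asymptotics of the free energy were found by Nakashima \cite{Nakashima} in one transverse dimension and by Berger and Lacoin \cite{BL} in two, following Ref.~\cite{Lacoin}. The latter result has since been sharpened to bounds that match up to constants \cite{BCT,BN}. These theorems need positive weights. Polymers have been linked to the Anderson model through the forward-scattering approximation \cite{NSS} and through numerical work \cite{Somoza}, and the weights that arise there have both signs.

The aim of this article is to replace the single exponent of Ref.~\cite{KN} by the family $\gamma(q)$. We show that the Anderson recursion with bounded disorder has an exact expansion with positive weights, whenever the potential is smaller than $|E|$. From it we derive the weak-disorder laws (\ref{main2}) for $D=2$ and (\ref{main3}) for $D=3$. They show that the second moment predicts the wrong sign for the shift of the typical exponent.

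\subsection{Structure of the article}

Section \ref{methods} defines the exponents, recalls the second moment, establishes the polymer representation and bounds $\gamma(q)$ by averages over a finite length. High-dimensional systems ($D\geq4$) are treated in Section \ref{high}. The main results, for $D=2,3$, are proved in Section \ref{low}. Section \ref{concl} lists the results and their limits. The appendix contains the estimates for the ordered system and two fluctuation bounds.

\section{New methods}\label{methods}

\subsection{Lyapunov exponents of real order}

Let $p=D-1\geq1$. The tight-binding equation is
\begin{equation}
\psi_{n+1}(x)=(E-\varepsilon_{n,x})\psi_n(x)-\psi_{n-1}(x)-(A\psi_n)(x),\qquad x\in\mathbb Z^p,
\end{equation}
where $A$ sums over the nearest neighbours in a layer. The $\varepsilon_{n,x}$ are independent and identically distributed, with mean zero and variance $\sigma^2>0$. Throughout, the law of $\varepsilon/\sigma$ is fixed and $|\varepsilon|\le b\sigma$. This includes the box and the binary distributions.

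Multiply $\psi$ by $(-1)^{x_1+\dots+x_p}$ if $E\geq0$, and by $(-1)^n$ if $E<0$. The equation becomes
\begin{equation}\label{rec}
\psi_{n+1}+\psi_{n-1}=(A+V_n)\psi_n,\qquad V_{n,x}=|E|+\sigma\xi_{n,x},
\end{equation}
with $\xi=\mp\varepsilon/\sigma$. We may therefore take $E\geq0$. The growth rate $\kappa$ of the ordered system is given by
\begin{equation}
2\cosh\kappa=2p+E,\qquad\text{and we put}\quad S=\sinh\kappa .
\end{equation}
We exclude the single case $D=2$, $E=0$, where $\kappa=0$.

Let $G(s,x;t,y)$ be the value $\psi_t(y)$ of the solution with $\psi_s=0$, $\psi_{s+1}=\delta_x$, and let $G(s,t)$ be the matrix with these entries, with row index $x$. It depends only on the layers strictly between $s$ and $t$. Its entries vanish unless $\sum_i|y_i-x_i|<t-s$, and equal $1$ at $y=x+(t-s-1)e_1$. Linearity of (\ref{rec}) gives
\begin{align}
G(s,t)&=G(s,r+1)G(r,t)-G(s,r)G(r+1,t), && s\le r<t,\label{id1}\\
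G(s,t)&=G(s,t)\big|_{V_r=0}+G(s,r)\,V_r\,G(r,t), && s<r<t.\label{id2}
\end{align}
The first identity restarts the recursion from $(\psi_r,\psi_{r+1})$. The second treats $V_r\psi_r$ as a source added to $\psi_{r+1}$.

We write $\av{\cdot}$ for the disorder average, $\|X\|_q=\av{|X|^q}^{1/q}$, and $|\cdot|_s$ for the $\ell^s$ norm in a layer. With $\psi_n=G(0,0;n,\cdot)$ and $f_n=\ln|\psi_n|_\infty\geq0$, define
\begin{equation}
\gamma(q)=\lim_{n\to\infty}\frac1{qn}\ln\av{e^{qf_n}}\quad(q>0),\qquad \gamma(0)=\lim_{n\to\infty}\frac{f_n}{n}\quad\text{almost surely}.
\end{equation}
Any other $\ell^s$ norm gives the same exponents, since $\psi_n$ occupies at most $(2n)^p$ sites.

To see that the limits exist, choose $z$ to maximize $|\psi_n(z)|$ and then $y$ to maximize $|G(n,z;n+n',y)|$. Neither choice involves layer $n$. By (\ref{id2}),
\[
|\psi_{n+n'}(y)|=\sigma e^{f_n+f'_{n'}}\,|\xi_{n,z}+\zeta| ,
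\]
where $f'_{n'}$ is an independent copy of $f_{n'}$ and $\zeta$ does not involve $\xi_{n,z}$. Since $\inf_\zeta\av{|\xi+\zeta|^q}>0$, the sequence $\ln\av{e^{qf_n}}$ is superadditive up to a constant. Hence $\gamma(q)$ exists for all $q>0$.

If $\xi$ has a bounded density, then $c_0=\inf_\zeta\av{\ln|\xi+\zeta|}$ is finite. The same argument shows that $\av{f_n}/n$ converges, to a limit not smaller than $\ln\sigma+c_0$. The appendix shows that in this case
\begin{equation}\label{fourth}
\|f_n-\av{f_n}\|_4\le C\sqrt n\,\ln n .
\end{equation}
By the Borel--Cantelli lemma $\gamma(0)$ then exists, and $\gamma(0)\geq\ln\sigma+c_0$.

By H\"older's inequality $\gamma(q)$ is nondecreasing, and
\[
\Lambda(q)=q\,[\gamma(q)-\kappa]
\]
is convex. The letters $C,c$ denote positive constants that may depend on $D$, $E$, $q$ and the law of $\xi$. In weak-disorder estimates they do not depend on $\sigma$.

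\subsection{The second moment and the filter}

Put $Z(s,t)=e^{-\kappa(t-s)}G(s,t)$, $W(s,x;t)=\sum_yZ(s,x;t,y)$ and $W_n=W(0,0;n)$. Let $g_t(x)$ be $Z(0,0;t,x)$ at $\sigma=0$. Iterating (\ref{rec}) around the ordered system gives
\begin{equation}\label{chaos}
Z(0,x;n,y)=\sum_{k\geq0}\sigma^k\!\!\sum_{0<t_1<\dots<t_k<n}\ \sum_{x_1,\dots,x_k}\!\! g_{t_1}(x_1-x)\,\xi_{t_1,x_1}\,g_{t_2-t_1}(x_2-x_1)\cdots\xi_{t_k,x_k}\,g_{n-t_k}(y-x_k).
\end{equation}
The mean of $W_t$ is $a_t=\sum_xg_t(x)=(1-e^{-2\kappa t})/2S$, which lies between $e^{-\kappa}$ and $1/2S$. Let $I_t=|g_t|_2^2$, and let $\rho_v$ be the centred Gaussian density with variance $v$ in each coordinate. For $E>0$ the appendix gives
\begin{gather}
0\le g_t(x)\le Ct^{-p/2}e^{-|x|/\sqrt t},\qquad 2Sg_t(x)=\rho_{t/S}(x)+o(t^{-p/2})\ \text{ uniformly in }x,\label{free}\\
I_t=\frac1{4S^2}\Big(\frac S{4\pi t}\Big)^{p/2}[1+O(1/t)].\label{It}
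\end{gather}
For $E=0$, $p\geq2$, the right side of (\ref{It}) is doubled. We define
\[
\hat I(\lambda)=\sum_{t\geq1}I_te^{-\lambda t},\qquad R_j(u)=\sum_{t_1+\dots+t_j\le u}I_{t_1}\cdots I_{t_j},\qquad \Theta(u)=\sum_{j\geq0}\sigma^{2j}R_j(u),
\]
with $R_0=1$. The terms of (\ref{chaos}) are orthogonal. Therefore $m_n=\sum_y\av{Z(0,0;n,y)^2}$ has the generating function $\sum_n m_ne^{-\lambda n}=\hat I/(1-\sigma^2\hat I)$, and
\begin{equation}\label{second}
2[\gamma(2)-\kappa]=\inf\{\lambda>0:\ \sigma^2\hat I(\lambda)<1\}.
\end{equation}
This is the solution of Ref.~\cite{KN}. Indeed $1-\sigma^2\hat I(\lambda)=1/H(z)$ at $z=e^{2\kappa+\lambda}$ (see the appendix), and $\sigma_0(E)=\hat I(0)^{-1/2}$. Orthogonality also gives
\begin{equation}\label{Theta}
\sigma^2\sum_{t\le n}m_t=\Theta(n)-1,\qquad \av{W_n^2}\le\frac{\Theta(n)}{4S^2},\qquad \Theta(u)\le\frac{e^{\lambda u}}{1-\sigma^2\hat I(\lambda)},
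\end{equation}
the last for any $\lambda\geq0$ that makes the denominator positive.

To reach higher moments we use hypercontractivity \cite{MOO}. A multilinear polynomial $P$ of degree at most $k$ in the $\xi$'s satisfies
\begin{equation}\label{hyper}
\|P\|_q\le(2b\sqrt{q-1})^k\,\|P\|_2,\qquad q\geq2 .
\end{equation}

\subsection{The Anderson model as a directed polymer}

We call $b\sigma<E$ the \emph{positive region}. In it every $V_{n,x}$ lies between the positive numbers $V_\pm=E\pm b\sigma$. Every energy $E\neq0$ belongs to this region at weak disorder.

The obstacle to positivity in (\ref{rec}) is the term $\psi_{n-1}$. It can be removed by combining it with the hopping along one transverse axis. Write $A=A_1+A_\perp$, where $A_1$ acts along $e_1$. The equation $w_{t+1}+w_{t-1}=A_1w_t$ is the lattice wave equation in one space dimension. Its solution with $w_0=0$, $w_1=\delta_0$ is
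\begin{equation}
w_t(x)=\begin{cases}1,& x=je_1,\ \ j\in\{-(t-1),-(t-3),\dots,t-1\},\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
Regard $w_t$ as a convolution matrix and treat the remaining terms of (\ref{rec}) as sources. Then
\begin{equation}\label{duhamel}
G(s,t)=w_{t-s}+\sum_{s<r<t}G(s,r)\,(A_\perp+V_r)\,w_{t-r}.
\end{equation}
Iteration gives a finite sum over directed paths. A path consists of free flights of weight $1$, separated either by a sideways hop of weight $1$ or by a scattering of weight $V_{r,z}$. Thus \emph{every entry of $G$ is a polynomial in the $V_{r,z}$ with nonnegative coefficients, and each monomial contains at most one factor from each layer}.

In the positive region we may now drop the last term of (\ref{id1}) and the first term on the right of (\ref{id2}). Entry by entry,
\begin{equation}\label{sandwich}
V_-\,Z(s,r)Z(r,t)\ \le\ Z(s,t)\ \le\ e^\kappa Z(s,r+1)Z(r,t).
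\end{equation}
In each product the two factors are independent. These inequalities replace the Markov property of the usual polymer.

Sum (\ref{sandwich}) over the end point. Then apply Jensen's inequality to the probability vector $Z(0,0;n,\cdot)/W_n$, as is customary for polymers \cite{Comets}. One obtains
\[
\av{W_{n+n'}^q}\geq V_-^q\av{W_n^q}\av{W_{n'}^q}\quad(q\le1),\qquad \av{W_{n+n'-1}^q}\le e^{q\kappa}\av{W_n^q}\av{W_{n'}^q}\quad(q\geq1),
\]
and $\av{\ln(V_-W_n)}$ is superadditive.

Changing a whole layer changes $\ln W_n$ by at most $c_\sigma=\ln(V_+/V_-)$. The Azuma--Hoeffding inequality gives, for all real $s$,
\begin{equation}\label{azuma}
\av{\exp[s(\ln W_n-\av{\ln W_n})]}\le\exp(ns^2c_\sigma^2/2).
\end{equation}
Hence in the positive region (\ref{fourth}) holds and $\gamma(0)$ exists without any assumption of a density. Moreover $\gamma(1)=\kappa$, and for every $n\geq2$
\begin{align}
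\gamma(0)-\kappa&\geq n^{-1}\av{\ln(V_-W_n)},\label{c0}\\
\Lambda(q)&\geq n^{-1}\ln\av{(V_-W_n)^q}, &&0<q\le1,\label{c1}\\
\Lambda(q)&\le(n-1)^{-1}\ln\av{(e^\kappa W_n)^q}, &&q\geq1.\label{c2}
\end{align}

The exponent $\gamma(0)$ is the one measured on finite bars. Let $\gamma_L$ be the largest Lyapunov exponent of the bar with cross-section $(\mathbb Z/L\mathbb Z)^p$, $L$ even. The blocks of its transfer matrix are of the form $\pm G$, and (\ref{duhamel}) and (\ref{sandwich}) hold on the bar. For $n=L/2$ the law of $W_n$ is that of the infinite system. The left side of (\ref{sandwich}) gives (\ref{c0}) with $\gamma_L$ in place of $\gamma(0)$. The right side makes the largest row sum of $e^\kappa Z$ submultiplicative, so that
\[
(n-1)(\gamma_L-\kappa)\le\kappa+\av{\ln\max_xW(0,x;n)}\le\kappa+\av{\ln W_n}+C\sqrt{n\ln L},
\]
where we used (\ref{azuma}). Thus, in the positive region,
\begin{equation}\label{bars}
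\lim_{L\to\infty}\gamma_L=\gamma(0).
\end{equation}

\subsection{Criteria on a finite length}

We also need bounds in the directions opposite to (\ref{c1}) and (\ref{c2}). They follow from coarse graining, a method used for polymers in Refs.~\cite{Lacoin,Nakashima}. Assume $b\sigma\le E/2$. Divide a layer into cubes $B_j=\ell j+\{0,\dots,\ell-1\}^p$ and put
\[
X_j=\ell^{-p}\sum_{x\in B_0}\sum_{y\in B_j}Z(0,x;n,y).
\]
For $n\geq2$ and $\ell$ large, with constants independent of $n$, $\ell$ and $\sigma$,
\begin{align}
(n+\ell^2-2)\,\Lambda(q)&\le\ln\Big(C\sum_j\av{X_j^q}\Big), &&0<q<1,\label{b1}\\
(n+\ell^2)\,\Lambda(q)&\geq\ln\big(c\av{X_0^q}\big), &&q\geq1.\label{b2}
\end{align}

For (\ref{b1}), use the right side of (\ref{sandwich}) to bound $Z(0,k(n+\ell^2-2)+1)$ by $e^{2k\kappa}$ times a product of $2k$ independent matrices. Their lengths are alternately $\ell^2$ and $n$. Since $x^q$ is concave, replacing the factors of length $\ell^2$ by their mean $g_{\ell^2}$ can only increase the $q$th moment of the row sum. By (\ref{free}), $g_{\ell^2}(y-x)\le C\ell^{-p}e^{-|i-j|}$ for $x\in B_j$, $y\in B_i$. The resulting row sum is therefore at most
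\[
\sum_{i_1,j_1,\dots,i_k,j_k}\ \prod_{v=1}^kCe^{-|i_v-j_{v-1}|}X^{(v)}_{i_vj_v},\qquad j_0=0 .
\]
Here $X^{(v)}_{ij}$ has the law of $X_{j-i}$, and different $v$ are independent. Use $(\sum x_i)^q\le\sum x_i^q$, average, and let $k\to\infty$.

For (\ref{b2}), use the left side of (\ref{sandwich}) with the same alternating lengths. Now $x^q$ is convex, so averaging the factors of length $\ell^2$ can only decrease the moment. Keep all intermediate points in $B_0$, where $g_{\ell^2}(y-x)\geq c\ell^{-p}$ by (\ref{free}). This gives $\av{W^q_{k(n+\ell^2)}}\geq(c\av{X_0^q})^k$, as required.

Finally, to apply (\ref{c0}) we need control of the small values of $W_n$. The appendix proves that for $b\sigma\le E/2$
\begin{equation}\label{tail}
\av{[\min(\ln W_n,0)]^2}\le C\,\Theta(n)^4 .
\end{equation}

\section{High-dimensional systems}\label{high}

Let $D\geq4$ and let $E$ be arbitrary. By (\ref{It}), $\sigma_0(E)>0$. We show that
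\begin{equation}\label{main4}
\gamma(q)=\kappa\qquad\text{for }0<q\le2,\quad \sigma\le\sigma_0(E).
\end{equation}
The same holds for $q=0$ if $\xi$ has a bounded density or $b\sigma<E$. The argument is a version of the second-moment method for polymers \cite{Bolthausen} that does not need positivity.

By (\ref{second}), $\gamma(2)=\kappa$, so $\gamma(q)\le\kappa$ for $q\le2$. Since $\av{|W_n|}\geq a_n$, we have $\gamma(1)\geq\kappa$. Thus $\Lambda=0$ on $[1,2]$, and convexity forces $\Lambda\geq0$ on $(0,1)$. This proves (\ref{main4}).

For $q=0$, note that $\sigma^{2j}R_j(n)\le1$ and that $R_j(n)=0$ for $j>n$. Hence $\av{W_n^2}\le Cn$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{PZ}
\mathbb P(W_n\geq a_n/2)\geq a_n^2/(4\av{W_n^2}).
\end{equation}
So $f_n\geq\kappa n-C\ln n$ with probability at least $c/n$. If $\gamma(0)$ were smaller than $\kappa$, (\ref{fourth}) would bound this probability by $Cn^{-2}\ln^4n$, which is a contradiction.

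For $q>2$, applying (\ref{hyper}) to each order of (\ref{chaos}) shows that $\|Z(0,0;n,y)\|_q$ is bounded if $2b\sqrt{q-1}\,\sigma<\sigma_0$. In that range $\gamma(q)=\kappa$ as well.

Below $\sigma_0$ the solutions therefore grow exponentially, at the rate of the ordered system. The filter does too, although it has no pole: its coefficients are at least $\sigma^2I_ne^{2\kappa n}$. The absence of a pole is thus no evidence for the non-exponential localization proposed in Ref.~\cite{KN}.

\section{Low-dimensional systems}\label{low}

In this section $E>0$ is fixed.

\subsection{Two dimensions: analytic solution}

For $D=2$ we prove that
\begin{equation}\label{main2}
\boxed{\ \lim_{\sigma\to0}\frac{\gamma(q)-\kappa}{\sigma^4}=\frac{q^2-1}{384\,\sinh^3\kappa}\qquad\text{for every real }q\geq0 .\ }
\end{equation}
As in Ref.~\cite{Nakashima}, the plan is to pass to a continuum limit on a finite length and then to let this length grow. The scales are
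\[
N=16S^3/\sigma^4,\qquad \ell=\lfloor4S/\sigma^2\rfloor,\qquad n=\lfloor TN\rfloor ,
\]
with $T\geq1$ fixed. In these terms (\ref{main2}) says that $N[\gamma(q)-\kappa]\to(q^2-1)/24$.

\emph{Known properties of the continuum model.} Let $\mathcal Z(s,x;t,y)$ be the fundamental solution of the stochastic heat equation $\partial_t\mathcal Z=\frac12\partial_y^2\mathcal Z+\eta\mathcal Z$, where $\eta$ is space-time white noise. We use the following facts.

(a) $\mathcal Z$ is continuous, strictly positive and translation invariant in law. It satisfies the Chapman--Kolmogorov equation and is independent over disjoint time intervals. The law of the field $\mathcal Y_T(x,y)=\mathcal Z(0,x;T,y)/\rho_T(y-x)$ is invariant under separate shifts of $x$ and $y$. Its supremum over a compact set has all moments \cite{AJRS}.

(b) For $Y_T=\mathcal Y_T(0,0)$ and every real $q>0$, $T^{-1}\ln\av{Y_T^q}\to q(q^2-1)/24$. This is the theorem of Das and Tsai \cite{DT}, which extends Kardar's formula \cite{Kardar} for integer $q$.

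(c) For $T\geq1$ and $s\geq0$, the probability that $\ln\mathcal Z(0,0;T,0)\le-T/24-sT^{1/3}$ is at most $Ce^{-cs}$ \cite{CG}. In particular $\liminf T^{-1}\av{\ln Y_T}\geq-1/24$.

\emph{The continuum limit.} We claim that as $\sigma\to0$, in law and with all positive moments,
\begin{equation}\label{limit}
2SW_n\to\mathcal W=\int\mathcal Z(0,0;T,y)\,dy,\qquad 2SX_j\to\mathcal X_j=\int_0^1\!dx\int_j^{j+1}\!dy\,\mathcal Z(0,x;T,y).
\end{equation}
This is the analogue of the intermediate disorder limit of Ref.~\cite{AKQ}. By Theorem 2.3 of Ref.~\cite{CSZ}, an expansion such as (\ref{chaos}) converges in law to the corresponding Wiener chaos under two conditions. The rescaled kernel of each order must converge in $L^2$, and the high orders must be uniformly small in $L^2$.

Rescale the layers by $N$ and the sites by $\ell$. Our choice of scales gives $\sigma/(2S\ell)\sim(N\ell)^{-1/2}$, which is the standard deviation of $\eta$ integrated over one lattice cell. By (\ref{free}), $2S\ell g_t(x)$ approaches $\rho_{t/N}(x/\ell)$. So the kernels converge almost everywhere to those of $\mathcal W$ and $\mathcal X_j$. Where all the gaps $t_1,t_2-t_1,\dots,t_k-t_{k-1}$ exceed $\delta N$, the first bound in (\ref{free}) makes the convergence dominated. The remaining part of a given order has squared norm $O(\sqrt\delta)$, because $\sigma^2R_1(\delta N)\le C\sqrt\delta$. This verifies the first condition.

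The order $k$ of $W_n$ or $X_j$ has squared norm at most $\sigma^{2k}R_k(n)/4S^2$. By (\ref{It}), $\sigma^2\hat I(\alpha/N)\le C/\sqrt\alpha$. Taking $\alpha$ large, we find for every $K>0$
\[
\sum_kK^k\sigma^{2k}R_k(n)\le e^{\alpha T}\sum_k(CK/\sqrt\alpha)^k<\infty
\]
uniformly in $\sigma$. This verifies the second condition. With (\ref{hyper}) it also bounds all moments, so (\ref{limit}) is proved.

\emph{Bounds from $W_n$.} We have $\mathcal W=\int\rho_T(y)\mathcal Y_T(0,y)\,dy$. By (a) and Jensen's inequality,
\[
\av{\mathcal W^q}\geq\av{Y_T^q}\quad(q\le1),\qquad\av{\mathcal W^q}\le\av{Y_T^q}\quad(q\geq1),\qquad\av{\ln\mathcal W}\geq\av{\ln Y_T}.
\]
Let $\sigma\to0$ in (\ref{c1}) and (\ref{c2}), and then let $T\to\infty$. By (b), this gives the lower bound in (\ref{main2}) for $0<q\le1$ and the upper bound for $q\geq1$. Since $\Theta(n)$ stays bounded as $\sigma\to0$, (\ref{tail}) makes $\ln W_n$ uniformly integrable. So (\ref{c0}) and (c) give the lower bound for $q=0$.

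\emph{Bounds from $X_j$.} Comparing $\rho_T$ on two cells and using the shift invariance in (a), we get
\begin{equation}\label{shear}
\av{\mathcal X_j^q}\le C\exp[-q\max(|j|-1,0)^2/2T]\,\av{\mathcal X_0^q}.
\end{equation}
Next decompose $\mathcal Z(0,0;T+2,0)$ at the times $1$ and $T+1$:
\[
U^-\,\mathcal X_{00}\,\tilde U^-\le\mathcal Z(0,0;T+2,0)\le\sum_{i,j}U_i\,\mathcal X_{ij}\,\tilde U_j .
\]
Here $\mathcal X_{ij}$ has the law of $\mathcal X_{j-i}$. The factor $U^-$ is the infimum of $\mathcal Z(0,0;1,\cdot)$ on $[0,1]$, and $U_i$ is its supremum on $[i,i+1]$. The factors with a tilde are defined in the same way from $\mathcal Z(T+1,\cdot\,;T+2,0)$. The three factors in each term are independent. By (a), $U^-,\tilde U^->0$, and $\|U_i\|_q,\|\tilde U_i\|_q\le Ce^{-ci^2}$.

For $q<1$, the left inequality and (\ref{shear}) give
\[
\sum_j\av{\mathcal X_j^q}\le C\sqrt T\av{\mathcal Z(0,0;T+2,0)^q}.
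\]
For $q\geq1$, the right inequality, Minkowski's inequality and (\ref{shear}) give
\[
\av{\mathcal X_0^q}\geq c\av{\mathcal Z(0,0;T+2,0)^q}.
\]
Now let $\sigma\to0$ in (\ref{b1}) and (\ref{b2}), noting that $(n+\ell^2)/N\to T+1/S$. The sum over $j$ converges by domination, since $\av{X_j^q}\le\av{X_j}^q\le Ce^{-c|j|/\sqrt T}$. Letting $T\to\infty$ and using (b), we obtain the upper bound in (\ref{main2}) for $0<q<1$ and the lower bound for $q\geq1$.

The upper bound for $q=0$ follows from $\gamma(0)\le\gamma(q)$ by letting $q\to0$. This completes the proof of (\ref{main2}).

As a check, (\ref{It}) and (\ref{second}) give $\gamma(2)-\kappa\sim\sigma^4/128S^3$ directly, in agreement with (\ref{main2}).

\subsection{Three dimensions: logarithmic divergence}

For $D=3$ we prove that at weak disorder $\gamma(q)-\kappa$ has the sign of $q-1$, and that
\begin{equation}\label{main3}
\boxed{\ \lim_{\sigma\to0}\sigma^2\ln|\gamma(q)-\kappa|=-16\pi\sinh\kappa\qquad\text{for }0\le q\le2,\ q\neq1 .\ }
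\end{equation}
Put $\nu=16\pi S/\sigma^2$ and $N=e^\nu$. By (\ref{It}), for $u\geq1$ and $0<\lambda\le1$,
\begin{equation}\label{logs}
\sigma^2R_1(u)=\frac{\ln u+O(1)}\nu,\qquad\sigma^2\hat I(\lambda)=\frac{\ln(1/\lambda)+O(1)}\nu .
\end{equation}
Hence $\sigma^2\hat I(\alpha/N)\le1-1/\nu$ for a suitable constant $\alpha$, and $\Theta(u)\le\nu e^{\alpha u/N}$. Use (\ref{second}) for $q=2$, and use (\ref{c0}) and (\ref{tail}) with $n=\lfloor N\rfloor$ for $q=0$. This gives
\begin{equation}\label{easy}
-C\nu^2/N\le\gamma(q)-\kappa\le C/N,\qquad0\le q\le2 .
\end{equation}

It remains to show that for every $\epsilon>0$ and small $\sigma$
\begin{equation}\label{half}
\Lambda(1/2)\le-N^{-1-\epsilon}.
\end{equation}
Indeed, $\Lambda$ is convex with $\Lambda(0+)=\Lambda(1)=0$. So (\ref{half}) implies $\Lambda(q)\le-cN^{-1-\epsilon}$ for $0<q<1$ and $\Lambda(q)\geq cN^{-1-\epsilon}$ for $q>1$. Also $\gamma(0)\le\gamma(1/2)$. With (\ref{easy}) this yields (\ref{main3}).

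We prove (\ref{half}) by following a martingale through a sequence of slabs. Martingale increments were used to detect strong disorder in Ref.~\cite{CH}. The idea of using the low orders of the expansion (\ref{chaos}) comes from Refs.~\cite{BL,BCT}.

\emph{The martingale.} Fix a small $\delta>0$ and set
\[
k=\lfloor\delta\nu\rfloor,\quad u=2\lceil N\sqrt\nu\,\rceil,\quad J=\lceil N^{C_1\delta}\rceil,\quad n=Ju+1,\quad\ell=\lceil\sqrt n\,\rceil,
\]
where $C_1=2\ln(12b^2)+1$. Let $z_t(y)=\ell^{-2}\sum_{x\in B_0}Z(0,x;t,y)$, and let $\av{\cdot}_s$ denote the average over the layers after $s$. Summing (\ref{chaos}) over the end point gives
\[
M_t:=\lim_{t'\to\infty}2S\av{|z_{t'}|_1}_t=1+\sigma\sum_{r\le t}\sum_y\xi_{r,y}z_r(y).
\]
This is a martingale. By (\ref{sandwich}),
\begin{equation}\label{M}
0<V_-|z_{t+1}|_1\le M_t\le e^\kappa|z_{t+1}|_1 .
\end{equation}

\emph{One slab.} Condition on the layers up to $s$, where $s$ is a multiple of $u$ and $s<Ju$. Put
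\[
F=M_{s+u}/M_s-1,\qquad h_t=\av{z_t}_s/M_s\quad(t>s).
\]
Then $h_t\geq0$, and $|h_t|_1\geq e^{-\kappa}$ by (\ref{M}). Expanded as in (\ref{chaos}), $F$ is a centred multilinear polynomial in the layers $s+1,\dots,s+u$. Its part of degree $j+1$ has conditional variance
\[
\sigma^2\sum_{s<t\le s+u}|h_t|_2^2\;\sigma^{2j}R_j(s+u-t).
\]
Let $\tilde F$ be the part of $F$ of degree at most $k+1$. Norms of $F$ and $\tilde F$ below refer to the conditional average. Comparison with the term $j=0$ gives $\|F\|_2^2\le\Theta(u)\|\tilde F\|_2^2$. By (\ref{hyper}),
\begin{equation}\label{Gamma}
\|F\|_2\|\tilde F\|_4^2\le\Gamma\|\tilde F\|_2^3,\qquad\Gamma=(12b^2)^{k+1}\Theta(u)^{1/2}\le N^{\delta\ln(12b^2)+o(1)} .
\end{equation}

For a lower bound on $\|\tilde F\|_2$, regard $I_t/R_1(u)$ as a probability law on $\{1,\dots,u\}$. Its mean is at most $Cu/\nu$. If $\delta$ is small, a sum of $j\le k$ independent such variables has mean at most $u/4$. Markov's inequality then gives $R_j(u/2)\geq R_1(u)^j/2$. By (\ref{logs}), $[\sigma^2R_1(u)]^j\geq\nu^{\delta/5}$ for $k/2\le j\le k$ and small $\sigma$. Summing over these $j$,
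\begin{equation}\label{chi}
\|\tilde F\|_2^2\geq\chi\sum_{s<t\le s+u/2}|h_t|_2^2,\qquad\chi=c\,\delta\,\nu^{\delta/5}\to\infty .
\end{equation}

We now convert this variance into a decrease of $\sqrt M$. With $\varphi(x)=\min(x^2,|x|)$ one has
\[
\sqrt{1+x}\le1+x/2-c\varphi(x)\quad(x\geq-1),\qquad\varphi(x)\geq xy-y^2/4-|x|y^2\quad(x,y\in\mathbb R).
\]
The second inequality is checked separately for $|y|\le1$ and $|y|>1$. Take $x=F$ and $y=\mu\tilde F$, with $\mu=\min\{1,(4\Gamma\|\tilde F\|_2)^{-1}\}$. By (\ref{Gamma}),
\begin{equation}\label{phi}
\av{\varphi(F)}_s\geq\mu\|\tilde F\|_2^2\big(1-\mu/4-\mu\Gamma\|\tilde F\|_2\big)\geq\tfrac12\min\big\{\|\tilde F\|_2^2,\ \|\tilde F\|_2/4\Gamma\big\}.
\end{equation}

\emph{Iteration.} Fix $K\geq4$ and let $\Omega=\{y:|y|\le K\ell\}$, a set of at most $CK^2Ju$ sites. The mass outside $\Omega$, averaged over the first half of the slab, is
\[
O_s=\frac2u\sum_{s<t\le s+u/2}\ \sum_{y\notin\Omega}\av{z_t(y)}_s .
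\]
By (\ref{free}), $\av{O_s}\le Ce^{-cK}$. There are two cases.

If $O_s\le e^{-\kappa}M_s/2$, the mass of $h_t$ in $\Omega$ is at least $e^{-\kappa}/2$ on average over $t$. The Cauchy--Schwarz inequality and (\ref{chi}) give
\[
\|\tilde F\|_2^2\geq\theta:=c\chi/(K^2J).
\]
Our choice of $C_1$ ensures that $\theta\le(4\Gamma)^{-2}$ for small $\sigma$. So $\av{\varphi(F)}_s\geq\theta/2$ by (\ref{phi}).

If $O_s>e^{-\kappa}M_s/2$, then $\sqrt{M_s}\le C\sqrt{O_s}$, and we use only $\av{\sqrt{1+F}}_s\le1$.

In both cases
\[
\av{\sqrt{M_{s+u}}}_s\le(1-c\theta)\sqrt{M_s}+C\theta\sqrt{O_s}.
\]
Averaging and iterating over the $J$ slabs gives
\[
\av{\sqrt{M_{Ju}}}\le e^{-c\chi/K^2}+Ce^{-cK}.
\]
Let $\sigma\to0$ and then $K\to\infty$. It follows that $\av{\sqrt{M_{Ju}}}\to0$.

By (\ref{M}), $X_j\le|z_n|_1\le M_{Ju}/V_-$, so each $\langle X_j^{1/2}\rangle$ tends to zero. By (\ref{free}), $\langle X_j^{1/2}\rangle\le\av{X_j}^{1/2}\le Ce^{-c|j|}$. Hence $\sum_j\langle X_j^{1/2}\rangle\to0$, and (\ref{b1}) gives $\Lambda(1/2)\le-1/n$ for small $\sigma$. Since $n=N^{1+C_1\delta+o(1)}$ and $\delta$ is arbitrarily small, (\ref{half}) and (\ref{main3}) are proved.

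\subsection{Phase diagram}

The signs found at weak disorder persist through the whole positive region. Let $\sigma'<\sigma<E/b$. Form $\xi'$ by keeping each $\xi_{r,z}$ with probability $\sigma'/\sigma$ and resampling it otherwise, independently at each site. Then $\xi'$ has the law of $\xi$, and the mean of $\sigma\xi'$ given $\xi$ is $\sigma'\xi$. Because $W_n$ is multilinear, $W_n[\sigma'\xi]$ is a conditional average of $W_n[\sigma\xi']$. By Jensen's inequality, $\gamma(q)$ is nonincreasing in $\sigma$ for $0\le q<1$ and nondecreasing for $q>1$. Combined with (\ref{main2}) and (\ref{main3}), this gives
\begin{equation}\label{signs}
\gamma(q)<\kappa<\gamma(q')\qquad\text{for }D=2,3,\quad0\le q<1<q',\quad0<b\sigma<E .
\end{equation}

If $\xi$ has a bounded density, then also $\gamma(0)\geq\ln\sigma+c_0$, which exceeds $\kappa$ at strong disorder. The typical exponent is then a non-monotonic function of $\sigma$. In contrast, (\ref{second}) shows that $\gamma(2)$ always increases with $\sigma$ for $D=2,3$.

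\section{Conclusion}\label{concl}

The division into low and high dimensions found in Ref.~\cite{KN} is not an artefact of the second moment. It appears in the typical solution too, where it is the division between strong and weak disorder of a directed polymer. The second moment gives the correct scale of the shift of the typical exponent in low dimensions, but not its sign.

For bounded disorder our results are as follows.

(i) In every dimension, for $b\sigma<|E|$, the propagator is a polymer partition function with positive weights. The typical exponent $\gamma(0)$ exists and is the limit of the largest Lyapunov exponent of wide bars, Eq.~(\ref{bars}).

(ii) For $D=2$ and $E\neq0$, the leading weak-disorder term of $\gamma(q)$ is given by (\ref{main2}) for all real $q\geq0$. The typical shift is asymptotically $-1/3$ times the shift of $\gamma(2)$. For the box distribution of total width $\Delta$,
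\[
\gamma(0)=\kappa-\frac{\Delta^4\,[1+o(1)]}{55296\,(|E|+E^2/4)^{3/2}} .
\]

(iii) For $D=3$ and $E\neq0$, all exponents of order $0\le q\le2$, $q\neq1$, differ from $\kappa$ by $\exp[-(16\pi\sinh\kappa+o(1))/\sigma^2]$. For $D=2,3$ the difference has the sign of $q-1$ throughout the positive region, Eq.~(\ref{signs}).

(iv) For $D\geq4$ and every $E$, the exponents of order $0<q\le2$ equal $\kappa$ for $\sigma\le\sigma_0(E)$. So does the typical exponent if $\xi$ has a bounded density or $b\sigma<|E|$. The threshold $\sigma_0$ marks the point where $\gamma(2)$ leaves $\kappa$.

We have not treated unbounded potentials, the band centre $E=0$ for $D=2,3$, or the size of the shift for $q>2$ in $D=3$. All our statements concern the fastest growing solutions. They do not determine the smallest Lyapunov exponent or the mobility edge.

\appendix
\section{Auxiliary estimates}

\subsection*{The ordered system}

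Let $2\cosh\vartheta=e(\mathbf k)=E+2\sum_j\cos k_j$. The Fourier transform of $g_t$ is
\[
\hat g_t(\mathbf k)=e^{-\kappa t}\,\frac{\sinh t\vartheta}{\sinh\vartheta}.
\]
Summing geometric series gives, for large $|z|$,
\[
\sum_{t\geq1}\frac{\sinh^2t\vartheta}{\sinh^2\vartheta}\,z^{-t}=\frac{z+1}{z-1}\;\frac1{(z+1)^2/z-e(\mathbf k)^2}.
\]
Integration over $\mathbf k$ identifies $1-\sigma^2\hat I$ with the function $1/H$ of Ref.~\cite{KN}.

For $E>0$, $|e(\mathbf k)|$ attains its maximum only at $\mathbf k=0$. Near this point $\vartheta=\kappa-|\mathbf k|^2/2S+O(|\mathbf k|^4)$. Outside any neighbourhood of it $\hat g_t$ is exponentially small in $t$. Laplace's method gives (\ref{It}), the Gaussian limit in (\ref{free}), and $|g_t|_\infty\le Ct^{-p/2}$. For $E=0$ a second maximum at $(\pi,\dots,\pi)$ makes an equal contribution to $I_t$.

For $E>0$, (\ref{duhamel}) gives $g_t\geq0$. Evaluating $\hat g_t$ at imaginary $\mathbf k$ gives $\sum_xe^{v\cdot x}g_t(x)\le Ce^{Ct|v|^2}$ for $|v|\le2$. By (\ref{sandwich}) at $\sigma=0$, $g_t\le e^\kappa g_{t'}*g_{t''}$, where $t'+t''=t+1$ and $t/2\le t',t''\le t$. For $|v|=t^{-1/2}$ the Cauchy--Schwarz inequality then gives
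\[
e^{v\cdot x}g_t(x)\le e^\kappa\prod_{\tau=t',t''}\Big(|g_\tau|_\infty\sum_ye^{2v\cdot y}g_\tau(y)\Big)^{1/2}\le Ct^{-p/2}.
\]
Taking $v$ parallel to $x$ proves the first bound in (\ref{free}).

\subsection*{Fluctuations without positivity}

We prove (\ref{fourth}) for $\xi$ with a bounded density and fixed $\sigma$. Fix all layers except layer $r$. By (\ref{id2}),
\[
\psi_n=\phi_*+\sum_z\xi_{r,z}\phi_z ,
\]
with fixed vectors $\phi_*,\phi_z$ and at most $(2n)^p$ terms in the sum. Let $\mu$ be the largest of their maximum norms. Then $|\psi_n|_\infty\le Cn^p\mu$.

If some $|\phi_z|_\infty\geq\mu/[2b(2n)^p]$, look at a component where this norm is attained and integrate over $\xi_{r,z}$. This gives $\mathbb P(|\psi_n|_\infty\le\epsilon\mu)\le Cn^p\epsilon$. Otherwise $\mu=|\phi_*|_\infty$ and $|\psi_n|_\infty\geq\mu/2$. In both cases $\|f_n-\ln\mu\|_4\le C\ln n$.

Since $\mu$ does not depend on layer $r$, the martingale increment of $f_n$ associated with that layer has $L^4$ norm at most $C\ln n$. Burkholder's inequality gives (\ref{fourth}).

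\subsection*{Small values of the partition function}

We prove (\ref{tail}) by convex concentration, in the manner of Refs.~\cite{CH,BL}. Write $\Theta=\Theta(n)$. Regard $f=\ln W_n$ as a function of the variables $\omega_{r,z}=\ln V_{r,z}$, each of which ranges over an interval of length $c_\sigma\le C\sigma$. By (\ref{duhamel}), $f$ is the logarithm of a sum of exponentials of linear functions. It is therefore convex. By (\ref{id2}),
\[
\partial f/\partial\omega_{r,z}=V_{r,z}\,Z(0,0;r,z)\,W(r,z;n)/W_n .
\]
Let $Q=\sigma^2\sum_{r,z}Z(0,0;r,z)^2W(r,z;n)^2$. Independence and (\ref{Theta}) give $\av Q\le C\Theta^2$. By (\ref{PZ}) and Markov's inequality, the event
\[
\mathcal A=\{W_n\geq a_n/2,\ Q\le C\Theta^3\}
\]
has probability at least $c/\Theta$ for a large enough $C$. On $\mathcal A$ we have $f\geq-C_2$, with $C_2=\kappa+\ln2$, and $c_\sigma|\nabla f|\le C\Theta^{3/2}$.

Let $\mathcal B=\{f\le-C_2-s\}$. For $\omega\in\mathcal A$ and $\omega'\in\mathcal B$, convexity gives
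\[
s\le f(\omega)-f(\omega')\le c_\sigma\sum_{i:\ \omega_i\neq\omega_i'}\partial_if(\omega).
\]
Talagrand's convex distance from $\omega$ to $\mathcal B$ is
\[
d(\omega,\mathcal B)=\sup_{\beta\geq0,\ |\beta|_2=1}\ \inf_{\omega'\in\mathcal B}\ \sum_{i:\ \omega_i\neq\omega_i'}\beta_i .
\]
It is thus at least $cs\,\Theta^{-3/2}$ on $\mathcal A$. For any product measure $\mathbb P(\mathcal B)\,\mathbb P(d\geq\tau)\le e^{-\tau^2/4}$ \cite{Talagrand}. Hence
\[
\mathbb P(\ln W_n\le-C_2-s)\le C\Theta\,e^{-cs^2/\Theta^3},
\]
and integration over $s$ gives (\ref{tail}).

\begin{thebibliography}{99}
\bibitem{Anderson} P.W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P.W. Anderson, D.C. Licciardello, and T.V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
\bibitem{OpenAI} OpenAI, \emph{Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder}, and \emph{Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three}, preprints (2026), github.com/openai/math.
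\bibitem{K02} V.N. Kuzovkov, W. von Niessen, V. Kashcheyevs, and O. Hein, J. Phys.: Condens. Matter {\bf 14}, 13777 (2002).
\bibitem{KN} V.N. Kuzovkov and W. von Niessen, Eur. Phys. J. B {\bf 42}, 529 (2004); cond-mat/0501446.
\bibitem{Markos} P. Marko\v s, L. Schweitzer, and M. Weyrauch, J. Phys.: Condens. Matter {\bf 16}, 1679 (2004).
\bibitem{Suslov} I.M. Suslov, JETP {\bf 101}, 661 (2005); JETP {\bf 102}, 938 (2006); arXiv:0801.4686.
\bibitem{FLRT} Y.V. Fyodorov, P. Le Doussal, A. Rosso, and C. Texier, arXiv:1703.10066.
\bibitem{Comets} F. Comets, \emph{Directed Polymers in Random Environments}, Lecture Notes in Mathematics 2175 (Springer, 2017).
\bibitem{Nakashima} M. Nakashima, arXiv:1611.04720.
\bibitem{BL} Q. Berger and H. Lacoin, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 53}, 430 (2017).
\bibitem{Lacoin} H. Lacoin, Commun. Math. Phys. {\bf 294}, 471 (2010).
\bibitem{BCT} Q. Berger, F. Caravenna, and N. Turchi, \emph{Strong disorder for Stochastic Heat Flow and 2D directed polymers}, preprint (2025).
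\bibitem{BN} Q. Berger and S. Nakajima, arXiv:2605.30707.
\bibitem{NSS} V.L. Nguyen, B.Z. Spivak, and B.I. Shklovskii, Sov. Phys. JETP {\bf 62}, 1021 (1985); E. Medina and M. Kardar, Phys. Rev. B {\bf 46}, 9984 (1992).
\bibitem{Somoza} A.M. Somoza, M. Ortu\~no, and J. Prior, Phys. Rev. Lett. {\bf 99}, 116602 (2007); S. Mu, J. Gong, and G. Lemari\'e, arXiv:2306.08272.
\bibitem{MOO} E. Mossel, R. O'Donnell, and K. Oleszkiewicz, Ann. Math. {\bf 171}, 295 (2010), Sec. 3.
\bibitem{Bolthausen} E. Bolthausen, Commun. Math. Phys. {\bf 123}, 529 (1989).
\bibitem{AJRS} T. Alberts, C. Janjigian, F. Rassoul-Agha, and T. Sepp\"al\"ainen, arXiv:2208.11255, Secs. 2 and 3.
\bibitem{DT} S. Das and L.-C. Tsai, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 57}, 778 (2021), Theorem 1.1(a).
\bibitem{Kardar} M. Kardar, Nucl. Phys. B {\bf 290}, 582 (1987).
\bibitem{CG} I. Corwin and P. Ghosal, Duke Math. J. {\bf 169}, 1329 (2020).
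\bibitem{AKQ} T. Alberts, K. Khanin, and J. Quastel, Ann. Probab. {\bf 42}, 1212 (2014).
\bibitem{CSZ} F. Caravenna, R. Sun, and N. Zygouras, J. Eur. Math. Soc. {\bf 19}, 1 (2017).
\bibitem{CH} P. Carmona and Y. Hu, Probab. Theory Relat. Fields {\bf 124}, 431 (2002).
\bibitem{Talagrand} M. Talagrand, Publ. Math. IH\'ES {\bf 81}, 73 (1995).
\end{thebibliography}

\end{document}
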